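# The circular law for correlated matrices: the spectral edge, the spectral radius, and the singular value hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt and Krüger proved a local circular law for non-Hermitian random matrices with decaying correlations. Their theorem is confined to the bulk, and it assumes a lower bound on the smallest singular value. We extend it to the whole complex plane, including the edge, with the same optimal error. We also show that the optimal scale and rate hold without the singular value assumption, with probability tending to one polynomially. Finally, we locate the spectral radius to the optimal precision $n^{-1/2+\varepsilon}$.

## 1. Introduction

### 1.1 The model

Let $X=(x_{ij})$ be a centred real or complex random $n\times n$ matrix. We always assume the following conditions of [AK], for every $\nu\in\mathbb N$.

* **(A1)** $\mathbb E|x_{ij}|^\nu\le C_\nu n^{-\nu/2}$.
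* **(A2)** There is a pseudometric $d$ on $\{1,\dots,n\}$ with $\#\{j:d(i,j)\le t\}\le Ct^C$ for $t\ge1$. If $f_1,f_2$ are functions of two sets of entries at distance $t$ in the product metric, then $|\operatorname{Cov}(f_1,f_2)|\le C_\nu(1+t^\nu)^{-1}\|f_1\|_2\|f_2\|_2$.
* **(A3)** $\mathbb E|\langle x,Xy\rangle|^2\ge c/n$ for all deterministic unit vectors $x,y$.

The fourth condition of [AK] is assumed only where stated.

* **(A4)** $\mathbb P(s_{\min}(X-\zeta)\le e^{-n^\varepsilon})\le C_{\varepsilon,\nu}n^{-\nu}$ for all $\varepsilon,\nu>0$ and $\zeta\in\mathbb C$.

Put $\mathcal SR=\mathbb EXRX^*$ and $\mathcal S^*R=\mathbb EX^*RX$. The spectral radius $\operatorname{spr}(\mathcal S)$ is of order one, and we rescale $X$ so that $\operatorname{spr}(\mathcal S)=1$. Let $\sigma$ be the self-consistent density of [AK, Theorem 2.5]. Its support is the unit disc. Define

$$f_{\zeta_0,\alpha}(\zeta)=n^{2\alpha}f(n^\alpha(\zeta-\zeta_0)),\qquad \operatorname{Err}(f)=\frac1n\sum_{\zeta\in\operatorname{Spec}X}f(\zeta)-\int f\sigma\,d^2\zeta .$$

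An event holds *with very high probability* (w.v.h.p.) if its complement has probability at most $C_\nu n^{-\nu}$ for every $\nu$.

### 1.2 Previous results

To my knowledge, the best results for this class are those of Alt and Krüger [AK].

* Under (A1)–(A4) they prove the global law, and the bound in Theorem 1(a) below for $|\zeta_0|\le1-\delta$ with $\delta>0$ fixed.
* They prove $\operatorname{spr}(X)\le1+\delta$ w.v.h.p. for fixed $\delta$.
* They verify (A4) when each entry has a suitably bounded density conditionally on all the others.

For independent entries, the edge local law is due to Bourgade, Yau and Yin [BYY, Y] for constant variances, and to Alt, Erdős and Krüger [AEK] for variance profiles. The paper [AEK] also locates the spectral radius within $n^{-1/2+\varepsilon}$. Finer edge results are known for i.i.d. matrices and their deformations [CEX, CCEJ].

The proof in [AEK] uses the cusp fluctuation averaging of [EKS2], which is not available for correlated entries. Erdős, Henheik and Riabov [EHR] proved a cusp local law for correlated Hermitian matrices by another method. They require a fullness condition that the Hermitization of $X$ violates.

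Recent global laws cover general variance profiles with independent entries or pairs [HS], and matrix polynomials [H]. They do not treat the dependence allowed by (A2).

### 1.3 New results

**Theorem 1 (local law in the whole plane).** Assume (A1)–(A3). Fix $\alpha\in[0,\frac12)$, $0<\varepsilon<1-2\alpha$, $\beta>0$ and $K\ge1$. The following hold uniformly in $\zeta_0\in\mathbb C$ and in $f\in C^2$ supported in $\{|\zeta|\le K\}$.

(a) If (A4) holds and $\|\Delta f\|_{1+\beta}\le n^K\|\Delta f\|_1$, then w.v.h.p.
$$|\operatorname{Err}(f_{\zeta_0,\alpha})|\le n^{-1+2\alpha+\varepsilon}\|\Delta f\|_1 .$$

(b) Without (A4),
$$\mathbb P\big(|\operatorname{Err}(f_{\zeta_0,\alpha})|>n^{-1+2\alpha+\varepsilon}\|\Delta f\|_\infty\big)\le Cn^{-\alpha-\varepsilon/4}.$$
Moreover, $\operatorname{Err}(f)\to0$ in probability for every bounded continuous $f$. Thus (A4) can be deleted from the global law [AK, Theorem 2.3].

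**Theorem 2 (spectral radius).** Assume (A1)–(A3) and fix $\varepsilon>0$. Then w.v.h.p.
$$\operatorname{spr}(X)\le1+n^{-1/2+\varepsilon}.$$
The bound $\operatorname{spr}(X)\ge1-n^{-1/2+\varepsilon}$ holds with probability at least $1-Cn^{-1/2+\varepsilon}$, and w.v.h.p. under (A4).

The Ginibre ensemble shows that the exponent $1/2$ is optimal [R].

**Theorem 3 (smallest singular value).** Assume (A1)–(A3) and fix $\varepsilon,K>0$. For $|\zeta|\le K$ and $t\ge0$,
$$\mathbb P\big(s_{\min}(X-\zeta)\le t/n\big)\le Cn^\varepsilon(t+n^{-1/2}).$$

No density and no conditional randomness are needed. For example, $\sqrt n\,x_{ij}$ may be a constant multiple of $3\epsilon_{ij}+\epsilon_{i+1,j}+\epsilon_{ij}\epsilon_{i,j+1}$, with independent signs $\epsilon_{ij}$.

Theorem 1(b) has a weaker probability bound and a stronger norm than Theorem 1(a). I do not prove that (a) itself holds without (A4).

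### 1.4 Method

We use Girko's Hermitization. Near the edge, the trace of the perturbed Dyson equation is a transport equation for the regularized log-determinant of the *fixed* matrix $X$. Integrating it along characteristics gives the optimal local law from the ordinary fluctuation averaging bound of [EKS1], with no cusp fluctuation averaging. Theorem 3 and the upper bound in Theorem 2 then follow from an approximate Gaussian integration by parts.

Characteristics are a standard tool for matrix flows [HL, EHR], and were applied to the regularized log-determinant in free probability in [DHK]. The integration by parts is Stein's method for local dependence [BKR]. A related use of loop equations on the microscopic scale appears in [BH].

## 2. Preliminaries

### 2.1 Notation

Constants in $\lesssim$ and $\asymp$ depend only on the model constants and on fixed parameters, and $n$ is large. We write $\langle R\rangle$ for the normalized trace, and $\|R\|$, $\|R\|_F$, $\|R\|_{\max}$ for the operator, Frobenius and entrywise maximum norms. Linear maps on matrices carry the norm induced by $\|\cdot\|$.

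Throughout, $r=|\zeta|\le K$ for an arbitrary fixed $K$, and $\eta>0$. Set
$$W=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\quad Z=\begin{pmatrix}0&\zeta\\\bar\zeta&0\end{pmatrix},\quad H=W-Z,\quad G=(H-i\eta)^{-1}.$$
The eigenvalues $\lambda_j$ of $H$ are plus and minus the singular values of $X-\zeta$. We write $\lambda=\lambda(\zeta)=s_{\min}(X-\zeta)$.

Let $\mathscr S[R]=\operatorname{diag}(\mathcal SR_{22},\mathcal S^*R_{11})$. It satisfies $\langle R'\mathscr S[R]\rangle=\langle\mathscr S[R']R\rangle$. Let $M$ be the unique solution of
$$-M^{-1}=i\eta+Z+\mathscr S[M],\qquad V:=\operatorname{Im}M>0 .$$
Define
$$\rho=\langle V\rangle,\quad v=\langle\operatorname{Im}G\rangle,\quad \theta=v-\rho,\quad \Gamma=G-M,\quad \ell=n\eta\rho,\quad \psi=\sqrt{\frac\rho{n\eta}} .$$
Thus $\psi=\rho\ell^{-1/2}$ and $1/(n\eta)=\psi\ell^{-1/2}$. Finally, put
$$D=(W+\mathscr S[G])G=1+(i\eta+Z+\mathscr S[G])G,\qquad \mathscr BR=R-M\mathscr S[R]M .$$
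These definitions give
$$\mathscr B\Gamma=M\mathscr S[\Gamma]\Gamma-MD.\tag{1}$$

We write $Y\prec Y'$ if $|Y|\le n^\varepsilon Y'$ w.v.h.p. for every $\varepsilon>0$, uniformly in all parameters. For a random matrix $R$:

* $R=O_{\rm iso}(Y)$ means $\langle x,Ry\rangle\prec Y$ for deterministic unit vectors $x,y$.
* $R=O_{\rm av}(Y)$ means $\langle BR\rangle\prec Y$ for deterministic $B$ with $\|B\|\le1$.

The first implies the second. For polynomially bounded variables we pass freely between $\prec$ and moment bounds. For $\eta\ge1/n$, the functions $G$, $M$ and the scalar quantities built from them below are $n^C$-Lipschitz in $(\zeta,\eta)$. A net and a union bound therefore make their estimates simultaneous in $(\zeta,\eta)$.

### 2.2 Quoted results

We use five facts from [AK]. None requires (A4).

**(F1)** [Section 4.1, Lemma C.3] For $R\ge0$ we have $\mathcal SR\asymp\mathcal S^*R\asymp\langle R\rangle$ as quadratic forms. There are $S_1,S_2\asymp1$ with $\mathcal S^*S_1=S_1$, $\mathcal SS_2=S_2$ and $\langle S_i\rangle=1$. The map $1-\mathcal S$ has a bounded inverse on $\{R:\langle S_1R\rangle=0\}$, and so does $1-\mathcal S^*$ on $\{R:\langle S_2R\rangle=0\}$.

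**(F2)** [Sections 3 and 4, Lemma A.3] The diagonal blocks of $M$ are $iV_1,iV_2$, where $V=\operatorname{diag}(V_1,V_2)$ and $\langle V_1\rangle=\langle V_2\rangle$. We have $\|M\|\lesssim(1+\eta)^{-1}$ and $\|\mathscr B^{-1}\|\lesssim1+\eta^{-C}$, so $M$ is smooth. There is a probability measure $\mu_\zeta$ with $\rho=\int\eta(x^2+\eta^2)^{-1}\mu_\zeta(dx)$. For $\eta\le1$,
$$V\asymp\rho\asymp\begin{cases}(1-r)^{1/2}+\eta^{1/3},&r\le1,\\ \eta/(r-1+\eta^{2/3}),&r\ge1.\end{cases}$$
In particular, $|\partial_\eta\rho|\le\rho/\eta$ and $\ell$ is strictly increasing in $\eta$. Also $\eta\lesssim\rho(\eta)\lesssim\rho(\eta')$ for $\eta\le\eta'\le1$.

**(F3)** [Theorem 2.5, Lemma 3.5] We have $\sigma\asymp1$ on the open unit disc. As distributions, $2\pi\sigma=-\Delta\int_0^\infty\big(\rho-\frac1{1+\eta}\big)d\eta$.

**(F4)** [Theorems 2.2 and 6.2, Proposition A.4] Fix $\delta>0$.

* W.v.h.p. $\operatorname{spr}(X)\le1+\delta$.
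* For $\delta\le\eta\le n^{100}$, $\Gamma=O_{\rm iso}(n^{-1/2})$ and $\Gamma=O_{\rm av}(n^{-1}\eta^{-2})$.
* For $|r-1|\ge\delta$ and $n^{-1+\delta}\le\eta\le1$, $\Gamma=O_{\rm iso}(\psi)$ and $\Gamma=O_{\rm av}(1/(n\eta))$.

**(F5)** [Proposition 6.4, based on [EKS1, Theorem 4.1]] There is a constant $C_0$ with the following property for all sufficiently small $\delta\ge0$. Suppose that $G=O_{\rm iso}(n^\delta)$ and $\operatorname{Im}G=O_{\rm iso}(n^\delta\rho)$ on a set of parameters with $1/n\le\eta\le1$. Then on that set, with $\omega=n^{C_0\delta}$,
$$D=O_{\rm iso}(\omega\psi),\qquad D=O_{\rm av}(\omega^2\psi^2).\tag{2}$$

The cited proposition states (F5) in terms of moments. It uses no stability of the Dyson equation and does not exclude $r=1$.

Our main technical result is the following.

**Theorem 4.** Under (A1)–(A3), uniformly in $|\zeta|\le K$ and $1/n\le\eta\le1$,
$$\Gamma=O_{\rm iso}\Big(\psi+\frac1{n\eta}\Big),\qquad\Gamma=O_{\rm av}\Big(\frac1{n\eta}\Big).$$

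Taking $\eta=1/n$ and using the spectral theorem extends the isotropic delocalization of [AK, Corollary 2.8] from bulk eigenvectors to all eigenvectors.

### 2.3 Elementary estimates

**Covariances.** By (A1) and (A2),
$$|\mathbb Ex_{ik}\bar x_{jl}|+|\mathbb Ex_{ik}x_{jl}|\le n^{-1}\pi_{ij}\pi_{kl},\tag{3}$$
where $\pi_{ij}=C(1+d(i,j))^{-\nu}$ has bounded row sums for large $\nu$. Put $\mathscr S^{jk}=\mathscr S[e_je_k^*]$. Schur's test gives
$$\max_j\sum_k\big(\|\mathscr S^{jk}\|+\|\mathscr S^{kj}\|\big)\lesssim1/n.\tag{4}$$
We have $\mathscr S[R]=\sum R_{jk}\mathscr S^{jk}$ and $\mathscr S[R]_{kj}=2n\langle\mathscr S^{jk}R\rangle$. Hence, using Schur's test again,
$$\|\mathscr S[R]\|\lesssim\|R\|_{\max},\qquad R=O_{\rm av}(Y)\ \Longrightarrow\ \|\mathscr S[R]\|\prec Y.\tag{5}$$

**Changing $\eta$.** For $\eta\le\eta'$, the spectral theorem and Cauchy–Schwarz give
$$\begin{gathered}\operatorname{Im}G(\eta)\le\frac{\eta'}\eta\operatorname{Im}G(\eta'),\\ |\langle x,(G(\eta)-G(\eta'))y\rangle|\le\frac{|\lambda+i\eta'|}{|\lambda+i\eta|}\langle x,\operatorname{Im}G(\eta')x\rangle^{1/2}\langle y,\operatorname{Im}G(\eta')y\rangle^{1/2}.\end{gathered}\tag{6}$$

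**Potentials.** Define
$$U=\frac1{2n}\log|\det(H-i\eta)|,\quad U_M=-\frac1{2n}\log|\det M|+\frac12\langle M\mathscr S[M]\rangle,\quad\phi=U-U_M .$$
The Dyson equation gives $d(M^{-1})=-(i\,d\eta+dZ+\mathscr S[dM])$, so the terms containing $dM$ cancel in $dU_M$. Therefore
$$\partial_\eta U=v,\quad r\partial_rU=-\langle ZG\rangle,\quad\partial_\eta U_M=\rho,\quad r\partial_rU_M=-\langle ZM\rangle.\tag{7}$$
For large $\eta$ we have $U_M=\log\eta+O(1/\eta)$ and $U=\log\eta+O(\|H\|^2/\eta^2)$. With (F3), this yields
$$\Delta U_M(\cdot,0+)=2\pi\sigma,\qquad \phi(\zeta,\eta)+\int_\eta^{n^{100}}\theta(\zeta,s)\,ds\prec\frac1n.\tag{8}$$

**Lemma 5.** For every $X$, $\zeta$ and $\eta$,
$$\eta|\theta(\eta)|+\eta^2|\partial_\eta\theta(\eta)|\lesssim(\log n)^4\Big(\sup_{\eta\le s\le2\eta}|\phi(s)-\phi(\eta)|+n^{-2}\Big).$$

*Proof.* The function $\theta=\partial_s\phi$ is the integral of $s/(x^2+s^2)$ against a difference of two probability measures. It is analytic for $\operatorname{Re}s>0$ and bounded there by $2/\operatorname{Re}s$. So $\phi-\phi(\eta)$ is analytic and $O(1)$ on $|s-3\eta/2|\le\eta$.

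Let $P$ be its Taylor polynomial at $3\eta/2$ of degree $m=\lceil10\log n\rceil$. On $[\eta,2\eta]$, the error in the $k$th derivative is $O(n^{-2}\eta^{-k})$ for $k\le2$. Now apply Markov's polynomial inequality $\sup|P'|\le2m^2\eta^{-1}\sup|P|$ twice on this interval. ∎

## 3. A transport equation at the edge

Let $\mathcal E=\{(\zeta,\eta):|r-1|\le\delta_0,\ 0<\eta\le\delta_0\}$, where $\delta_0$ is a small constant. In this section, $o(1)$ tends to zero with $\delta_0$, uniformly in $n$. By (F2), both $\rho$ and $\eta/\rho$ are $o(1)$ on $\mathcal E$.

Call $R$ *balanced* if $\langle R_{11}\rangle=\langle R_{22}\rangle$. Both $G$ and $M$ are balanced, and $\langle\Gamma\rangle=i\theta$. Define
$$\Pi R=\operatorname{diag}(\langle R_{11}\rangle S_1,\langle R_{22}\rangle S_2),\qquad\mathscr K=\mathscr B+\Pi,\qquad N=\mathscr K^{-1}\operatorname{diag}(S_1,S_2),$$
and the deterministic vector field
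$$\mathcal T=b\,\partial_\eta+r\partial_r,\qquad b=\eta+2\operatorname{Re}\langle\mathscr S[V]N\rangle .$$

**Lemma 6.** If $\delta_0$ is small enough, the following hold on $\mathcal E$.

(i) $\|\mathscr K^{-1}\|\lesssim1$, and every balanced $R$ satisfies
$$R=\langle R\rangle N+\mathscr K^{-1}\mathscr BR,\qquad|\langle R\rangle|\lesssim\frac\rho\eta|\langle\mathscr K^{-1}\mathscr BR\rangle|.\tag{9}$$

(ii) $b\asymp\rho$, $|\mathcal T\rho|\lesssim\rho$ and $\mathcal T\ell>0$.

(iii) $|\rho-\eta\partial_\eta\rho|\lesssim\rho^4/\eta$.

*Proof.* (i) The Dyson equation gives $M=-Z/r+o(1)$. Hence $\mathscr K=\mathscr K_0+o(1)$, where $\mathscr K_0$ is the identity on off-diagonal blocks and acts on the two diagonal blocks by
$$R\mapsto R-\mathcal S^*R+\langle R\rangle S_1,\qquad R\mapsto R-\mathcal SR+\langle R\rangle S_2 .$$
To solve $R-\mathcal SR+\langle R\rangle S_2=Q$, pair with $S_1$. This gives $\langle R\rangle=\langle S_1Q\rangle/\langle S_1S_2\rangle$. Then (F1) determines $R$ up to a multiple of $S_2$, and the value of $\langle R\rangle$ fixes that multiple. The other block is symmetric. Thus $\mathscr K_0^{-1}$, and hence $\mathscr K^{-1}$, is bounded. As $M^2=1+o(1)$, we also obtain
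$$N=\operatorname{diag}(S_1,S_2)+o(1),\qquad\langle\mathscr K^{-1}M^2\rangle=\langle S_1S_2\rangle^{-1}+o(1).$$

The identity in (9) follows from the definition of $\mathscr K$. Its trace is
$$(1-\langle N\rangle)\langle R\rangle=\langle\mathscr K^{-1}\mathscr BR\rangle .$$
Apply this to the balanced matrix $M'=\partial_\eta M$. It satisfies $\mathscr BM'=iM^2$ and $|\langle M'\rangle|\le\rho/\eta$. We get $|1-\langle N\rangle|\gtrsim\eta/\rho$, which proves the inequality in (9).

(ii) The estimate on $N$ and $\mathscr S[V]\asymp\rho$ give $b\asymp\rho$. Differentiate
$$0=1-\eta\rho+\langle ZM\rangle+\langle\mathscr S[M]M\rangle\tag{10}$$
in $\eta$. By (7), $\langle ZM'\rangle=-r\partial_r\rho$. By (9), $M'=i(\partial_\eta\rho)N+O(1)$. Since $\mathscr S[M]=i\mathscr S[V]$, taking real parts gives $\mathcal T\rho=O(\rho)$. Consequently $\mathcal T\log\ell=b/\eta+O(1)>0$.

(iii) The imaginary part of the Dyson equation is $V=M^*(\eta+\mathscr S[V])M$. Substituting $M^*=M-2iV$ gives
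$$\mathscr B(V+i\eta M')=-2iV(\eta+\mathscr S[V])M .$$
The diagonal blocks on the right are $O(\rho^3)$. The off-diagonal part is fixed by $\mathscr K^{-1}$ and has trace zero. Apply (9) to $V+i\eta M'$, whose normalized trace is $\rho-\eta\partial_\eta\rho$. ∎

Fix such a $\delta_0$. Subtracting (10) from the trace of the definition of $D$ gives
$$\langle D\rangle=-\eta\theta+\langle Z\Gamma\rangle+2\langle\mathscr S[M]\Gamma\rangle+\langle\mathscr S[\Gamma]\Gamma\rangle .$$
Every term is real. By (7), this is the exact transport equation
$$\mathcal T\phi=-\langle D\rangle+2\operatorname{Re}\langle\mathscr S[M](\Gamma-i\theta N)\rangle+\langle\mathscr S[\Gamma]\Gamma\rangle.\tag{11}$$

A *characteristic* is a solution of $\dot\zeta=\zeta$, $\dot\eta=b$. Since $b\asymp\rho$, every characteristic in $\mathcal E\cap\{\eta\ge1/n\}$ satisfies
$$\int\psi^2\,dt\lesssim\frac1n\int\frac{d\eta}\eta\le\frac{\log n}n.\tag{12}$$
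So an error of size $\psi^2$ in (11) suffices for the optimal bound on $\phi$.

## 4. Proof of Theorem 4

For $\gamma>0$ let $\mathcal D_\gamma=\mathcal E\cap\{\ell\ge n^\gamma\}$. This set is compact, and $n^{-1/2}\lesssim\psi\le n^{-\gamma/2}$ on it.

**Proposition 7.** Suppose (2) holds on $\mathcal D_\gamma$ with $1\le\omega\le n^{\gamma/50}$. Then on $\mathcal D_\gamma$,
$$\Gamma=O_{\rm iso}(\omega^4\psi),\qquad\Gamma=O_{\rm av}\big(\omega^{12}/(n\eta)\big).$$

*Proof.* **Step 1: pointwise inequalities.** Let $\Lambda=\|\Gamma\|_{\max}$ and
$$Q=M\mathscr S[\Gamma]\Gamma=\sum_{j,k}\Gamma_{jk}M\mathscr S^{jk}\Gamma .$$
Write $\|R\|_p=\sup_{x,y}\|\langle x,Ry\rangle\|_{L^p}$, the supremum being over deterministic unit vectors. For deterministic $u>0$ put $\chi=\mathbf 1(\Lambda\le u)$. By (4), $\|\chi Q\|_p\le Cu\|\chi\Gamma\|_p$. Then (1) and (5) give
$$\|\chi\Gamma\|_p\le Cu+Cu\|\chi\Gamma\|_p+C\|D\|_p,$$
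with $C$ independent of $p$. For $u\le c_0:=1/(2C)$ the middle term can be absorbed. Taking dyadic values of $u$ between $c_0/n$ and $c_0$, we find that on the event $\{\Lambda\le c_0\}$,
$$\Gamma=O_{\rm iso}(\Lambda+\omega\psi),\qquad Q=O_{\rm iso}(\Lambda^2+\omega^2\psi^2).\tag{13}$$

Next, $\mathscr K^{-1}R-R=\mathscr K^{-1}(M\mathscr S[R]M-\Pi R)$. By (5), its norm is $\prec Y$ whenever $R=O_{\rm av}(Y)$. Apply this to $R=\mathscr B\Gamma=Q-MD$ and use (9). On $\{\Lambda\le c_0\}$ we obtain
$$\Gamma-i\theta N=O_{\rm iso}(\Lambda^2+\omega\psi),\qquad\Gamma-i\theta N=O_{\rm av}(\Lambda^2+\omega^2\psi^2).\tag{14}$$

Let $\Xi=\omega^2n^\varepsilon$ with $0<\varepsilon\le\gamma/100$, so that $\Xi^{20}\le n^\gamma$. Combine (2), (11), (13) and (14), noting that $\mathscr S[\Gamma]\Gamma=M^{-1}Q$ and $\|M^{-1}\|\lesssim1$. W.v.h.p., simultaneously at all points of $\mathcal D_\gamma$ where $\Lambda\le c_0/2$,
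$$\Lambda\le C|\theta|+\Xi(\psi+\Lambda^2),\qquad|\mathcal T\phi|\le\Xi(\psi^2+\Lambda^2).\tag{15}$$
By (F4) and (8), the following boundary estimates also hold w.v.h.p.:

* $\Lambda\le\Xi\psi$ when $\eta=\delta_0$.
* $|\phi|\le\Xi/n$ when $\delta_0\le\eta\le2\delta_0$, and on $\mathcal D_\gamma\cap\{r=1+\delta_0\}$.

Fix a realization of $X$ satisfying (15) and these boundary estimates.

**Step 2: a deterministic continuity argument.** Suppose that $\Lambda\le\Xi^2\psi$ on $\mathcal E\cap\{\ell\ge\ell_*\}$ for some $\ell_*\ge n^\gamma$. Then $|\mathcal T\phi|\le2\Xi^5\psi^2$ on this set.

By Lemma 6(ii), a characteristic starting in the set stays in it until it reaches $\eta=\delta_0$ or $r=1+\delta_0$. Hence (12) gives $|\phi|\lesssim\Xi^5n^{-1}\log n$ on the set. As $\ell$ increases with $\eta$, Lemma 5 yields
$$|\theta|\le\frac{\Xi^6}{n\eta}\le\psi\tag{16}$$
there. By (15), we get the strict improvement
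$$\Lambda\le(C+\Xi+\Xi^5\psi)\psi<\Xi^2\psi .$$

Now suppose that the compact set $\{\Lambda\ge\Xi^2\psi\}\subset\mathcal D_\gamma$ is nonempty, and let $\ell_*$ be the maximum of $\ell$ on it. Then $\Lambda\le\Xi^2\psi$ on $\mathcal E\cap\{\ell\ge\ell_*\}$. For $\eta<\delta_0$ this follows by continuity from larger $\eta$, and for $\eta=\delta_0$ it is a boundary estimate. The strict improvement gives a contradiction.

Thus $\Lambda\le\Xi^2\psi$ and (16) hold on all of $\mathcal D_\gamma$. Insert these bounds in (13) and (14). Since $\psi^2\lesssim1/(n\eta)$ and $\varepsilon$ is arbitrary, the proposition follows. ∎

**Induction on scales.** We claim that for every $\gamma>0$,
$$\Gamma=O_{\rm iso}(\psi),\qquad\Gamma=O_{\rm av}(1/(n\eta))\qquad\text{on }\mathcal D_\gamma.\tag{17}$$
This is vacuous for $\gamma\ge1$. Fix $\gamma_0>0$ and a small $\delta\le\gamma_0/(100C_0)$. Assume (17) on $\mathcal D_{\gamma+\delta}$, where $\gamma\ge\gamma_0$.

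For $(\zeta,\eta)\in\mathcal D_\gamma$ put $\eta'=\min\{Cn^\delta\eta,\delta_0\}$ with $C$ large. By (F2), either $\eta'=\delta_0$ or $(\zeta,\eta')\in\mathcal D_{\gamma+\delta}$. In both cases $G(\eta')=O_{\rm iso}(1)$ and $\operatorname{Im}G(\eta')=O_{\rm iso}(\rho(\eta'))$. Since $\rho(\eta')\le(\eta'/\eta)\rho(\eta)$, (6) gives
$$G(\eta)=O_{\rm iso}(n^{2\delta}),\qquad\operatorname{Im}G(\eta)=O_{\rm iso}(n^{2\delta}\rho).$$
By (F5), Proposition 7 applies with $\omega=n^{2C_0\delta}$. As $\omega^4\psi\le\rho$, it shows that $G=O_{\rm iso}(1)$ and $\operatorname{Im}G=O_{\rm iso}(\rho)$ on $\mathcal D_\gamma$. A second application of (F5) and Proposition 7, now with $\omega=1$, gives (17) on $\mathcal D_\gamma$. Finitely many steps reach $\gamma_0$.

For later use, (14) with $\omega=1$ now reads
$$\Gamma-i\theta N=\mathscr K^{-1}\mathscr B\Gamma=O_{\rm av}(\psi^2)\qquad\text{on }\mathcal D_\gamma.\tag{18}$$

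**Conclusion.** Together with (F4), (17) proves Theorem 4 wherever $\ell\ge n^\gamma$. If $\ell<n^\gamma$, choose $\eta'>\eta$ with $\ell(\eta')=n^\gamma$. By (6),
$$G(\eta)-G(\eta')=O_{\rm iso}(n^\gamma/(n\eta)).$$
Subtracting the two Dyson equations gives $\|M(\eta)-M(\eta')\|\lesssim\rho(\eta')$, and $\psi(\eta')\le\rho(\eta')\le n^\gamma/(n\eta)$. Hence $\Gamma(\eta)=O_{\rm iso}(n^\gamma/(n\eta))$. Since $\gamma$ is arbitrary, Theorem 4 follows. ∎

By Theorem 4 and (8), for $1/n\le\eta\le1$,
$$G=O_{\rm iso}(1),\qquad v\prec1,\qquad\phi\prec1/n.\tag{19}$$

## 5. Approximate integration by parts

Let $(\xi_a)$ be the $2n^2$ real and imaginary parts of the entries of $X$. Then $W=\sum\xi_aE_a$, where each $E_a$ has two nonzero entries, of modulus one. By (3), the matrix $c_{aa'}=\mathbb E\xi_a\xi_{a'}$ has absolute row sums $O(1/n)$. Set
$$L=\sum_{a,a'}c_{aa'}\partial_a\partial_{a'}-\sum_a\xi_a\partial_a .$$
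Fix a small $\delta>0$. Call $X'$ *close* to $X$ if $\sum_a|\xi'_a-\xi_a|\le n^{-1/2+\delta}$. Let $[\Phi]_k$ be the supremum of the absolute values of the $k$th order partial derivatives of $\Phi$ at points close to $X$.

**Lemma 8.** Let $\Phi:\mathbb C^{n\times n}\to\mathbb R$ be smooth, with derivatives of orders $1,2,3$ bounded by $n^C$. Then for every $\nu$,
$$|\mathbb EL\Phi|\lesssim n^{1/2+\delta}\,\mathbb E[\Phi]_3+n^{-\nu}.$$

*Proof.* Fix $a$ and a small $\delta'>0$. For $k=1,2$, let $I_k$ be the set of coordinates within distance $kn^{\delta'}$ of $a$. Let $X^k$ be $X$ with those coordinates set to zero.

If $\delta'$ is small enough, $y:=\sum_{a'\in I_2}|\xi_{a'}|\le n^{-1/2+\delta/3}$ w.v.h.p. By (A1), the complementary event contributes less than any power of $n$ to the expectations below. On the good event, Taylor's formula gives
$$\xi_a\partial_a\Phi(X)=\xi_a\partial_a\Phi(X^1)+\sum_{a'\in I_1}\xi_a\xi_{a'}\partial_a\partial_{a'}\Phi(X^2)+O(y^3[\Phi]_3).$$
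In each explicit term on the right, the monomial in $\xi$ and the derivative depend on sets of entries at distance at least $n^{\delta'}$. By (A2), up to errors smaller than any power of $n$, the first term has mean zero and the sum has mean
$$\sum_{a'\in I_1}c_{aa'}\mathbb E\,\partial_a\partial_{a'}\Phi(X^2).$$
Replacing $X^2$ by $X$ costs $O(n^{-3/2+\delta}\mathbb E[\Phi]_3)$. Extending the sum to all $a'$ has negligible cost by (A2). Now sum over $a$. ∎

We have $\partial_a(2nU)=\operatorname{Tr}GE_a$. Thus each $k$th derivative of $2nU$ is a homogeneous polynomial of degree $k$ in $O(1)$ entries of $G$, with bounded coefficients. If $\|G\|_{\max}\le\frac14n^{1/2-\delta}$ and $X'$ is close to $X$, the resolvent identity gives
$$\|G(X')-G(X)\|_{\max}\le4n^{-1/2+\delta}\|G(X)\|_{\max}^2\le\|G(X)\|_{\max}.\tag{20}$$

## 6. Proof of Theorem 3

Let $t_0=n^{-1/2+3\delta}$ and $t\in[t_0,\frac14]$. Define
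$$F=\int_{t/n}^{1/n}2nU(\zeta,s)\,ds=\operatorname{Tr}h(H),\qquad g(x):=h'(x)=\int_{t/n}^{1/n}\frac{x\,ds}{x^2+s^2}.$$
Explicitly, $g(x)=\arctan(nx/t)-\arctan(nx)$. We show that a small singular value makes $LF$ large and positive.

We have $|g(x)|\lesssim(1+n|x|)^{-1}$. The divided difference $g[x,y]=(g(x)-g(y))/(x-y)$ satisfies
$$g[x,y]\ge\frac{-Cn}{(1+n|x|)(1+n|y|)}\ \text{ always},\qquad g[x,y]\ge\frac n{4t}\ \text{ if }|x|,|y|\le\frac tn.\tag{21}$$
The second bound follows from $g'\ge n/(2t)-n$ on $[-t/n,t/n]$. For the first, assume $|x|\le|y|$.

* If $|y|\le2/n$, use $g'\ge-n$.
* If $|x|\ge1/n$, use $g[x,y]=-\operatorname{Re}\int_{t/n}^{1/n}(x-is)^{-1}(y-is)^{-1}ds$.
* Otherwise $|x-y|\ge|y|/2$, and $|g|\le\pi/2$ suffices.

Let $\Sigma=\sum_j(1+n|\lambda_j|)^{-1}$. Since $\#\{j:|\lambda_j|\le s\}\le4ns\,v(s)$, a dyadic decomposition and (19) give $\Sigma\prec1$. The first order part of $LF$ satisfies
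$$\Big|\sum_a\xi_a\partial_aF\Big|=|\operatorname{Tr}g(H)(H+Z)|\lesssim1+\Sigma .$$

Let $(w_j)$ be an orthonormal eigenbasis of $H$ obtained from a singular value decomposition of $X-\zeta$. Let $\widetilde X,\widetilde W$ be an independent copy of $X,W$, with expectation $\widetilde{\mathbb E}$. The second order part of $LF$ equals
$$\sum_{j,k}g[\lambda_j,\lambda_k]\,m_{jk},\qquad m_{jk}=\widetilde{\mathbb E}|\langle w_j,\widetilde Ww_k\rangle|^2\in[0,C/n].$$
The eigenvectors for $\pm\lambda$ are $(x,\pm y)/\sqrt2$, where $x,y$ are unit singular vectors. The four corresponding $m_{jk}$ sum to $2\widetilde{\mathbb E}|\langle x,\widetilde Xy\rangle|^2$, which is at least $2c/n$ by (A3). So (21) gives
$$LF\ge\frac c{2t}\mathbf 1(n\lambda\le t)-C(1+\Sigma^2).\tag{22}$$

By (6) and (19), $\|G(s)\|_{\max}\prec1+(n\lambda+ns)^{-1}$ for $t/n\le s\le1/n$. As $t\ge t_0$, (20) applies w.v.h.p. Hence
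$$[F]_3\prec\int_{t/n}^{1/n}\Big(1+\frac1{n\lambda+ns}\Big)^3ds\lesssim\frac1n\big(1+(n\lambda+t_0)^{-2}\big).$$
Lemma 8 and (22) now yield
$$t^{-1}\mathbb P(n\lambda\le t)\lesssim n^\delta+n^{-1/2+2\delta}\,\mathbb E(n\lambda+t_0)^{-2}.$$
This also holds trivially for $t>\frac14$.

Let $J=\sup_{t\ge t_0}t^{-1}\mathbb P(n\lambda\le t)$, which is finite. Then
$$\mathbb E(n\lambda+t_0)^{-2}=\int_0^\infty\frac{2\,\mathbb P(n\lambda\le t)}{(t+t_0)^3}\,dt\le\frac{2J}{t_0}.$$
Thus $J\lesssim n^\delta+n^{-\delta}J$, and so $J\lesssim n^\delta$. Therefore $\mathbb P(n\lambda\le t)\lesssim n^\delta(t+t_0)$ for all $t\ge0$. Take $\delta\le\varepsilon/4$. ∎

## 7. The upper bound in Theorem 2

Fix a small $\varepsilon>0$, and put $\gamma=\varepsilon/3$ and $\tau=n^{-\gamma/2}$. Let $|\zeta_0|=1+\kappa$ with $n^{-1/2+\varepsilon}\le\kappa\le\delta_0/2$. We prove that $\lambda(\zeta_0)\ge1/n$ w.v.h.p. Since $\lambda$ is $1$-Lipschitz, a net then excludes eigenvalues from this annulus, and (F4) excludes those beyond it.

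**Step 1: two characteristics.** Define $\eta_0$ by $\ell(\zeta_0,\eta_0)=n^\gamma$, and let $\rho_0=\rho(\zeta_0,\eta_0)$. As $\ell(\zeta_0,\kappa^{3/2})\asymp n\kappa^2\ge n^{2\varepsilon}$, we have $1/n\le\eta_0\le\kappa^{3/2}$. By (F2), $\eta_0\asymp\rho_0\kappa$ and $\rho_0^2\asymp n^{\gamma-1}/\kappa$. Hence
$$n^{-1/2+\gamma/2}\lesssim\rho_0\lesssim n^{-1/4-\gamma}.\tag{23}$$

Take $\eta_0'\in[\eta_0,2\eta_0]$. Let $(\zeta_t,\eta_t)$ and $(\zeta_t,\eta'_t)$ be the characteristics starting at $(\zeta_0,\eta_0)$ and $(\zeta_0,\eta'_0)$, for $0\le t\le t_1:=n^{-1/4}$. Put $\kappa_t=\kappa+t$.

By Lemma 6(ii), $\rho\asymp\rho_0$ along both characteristics. They stay in $\mathcal E$, with $\eta_t\le\eta_t'$ and $\eta_t\asymp\eta'_t\asymp\rho_0\kappa_t$. At every point $(\zeta_t,s)$ with $s\asymp\eta_t$,
$$\rho\asymp\rho_0,\qquad\ell\gtrsim n^\gamma,\qquad n\psi^2\asymp\frac1{\kappa_t},\qquad\frac1{ns^2}=\frac{n\psi^2}\ell\lesssim\frac{\tau^2}{\kappa_t}.\tag{24}$$

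Define
$$F_t=2n\big(\phi(\zeta_t,\eta'_t)-\phi(\zeta_t,\eta_t)\big),\qquad\mathcal N=\sum_j\frac{\eta^4}{(\lambda_j^2+\eta^2)^2}=n\eta(v-\eta\partial_\eta v).$$
Lemmas 5 and 6(iii) give
$$\mathcal N\lesssim(\log n)^4\Big(n\sup_{\eta\le s\le2\eta}|\phi(s)-\phi(\eta)|+n^{-1}\Big)+n\rho^4.\tag{25}$$
In particular, $\mathcal N(\zeta_t,\eta_t)\prec1$ by (19) and (23).

It suffices to show that $F_0\prec\tau$, uniformly in $\eta_0'$. Indeed, (25) then gives $\mathcal N(\zeta_0,\eta_0)\prec\tau$, whereas $\lambda\le\eta_0$ would force $\mathcal N\ge\frac14$.

At the final time, the required bound follows directly. By (9) and (18), $\theta\prec(\rho/\eta)\psi^2$. Therefore
$$F_{t_1}\prec\rho_0/\kappa_{t_1}\lesssim\tau.\tag{26}$$

**Step 2: drift and derivatives of $F_t$.** Let $A$ and $A'$ be the lower left blocks of $G(\zeta_t,\eta_t)$ and $G(\zeta_t,\eta_t')$. The singular value decomposition, Theorem 4 and (24) give
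$$\frac{\|A\|_F^2+\|A'\|_F^2}n\lesssim\frac{v(\zeta_t,\eta_t)}{\eta_t}\prec\frac1{\kappa_t},\qquad\frac{\|A'-A\|_F^2}n\lesssim\frac{\mathcal N(\zeta_t,\eta_t)}{n\eta_t^2}\prec\frac{\tau^2}{\kappa_t}.\tag{27}$$
Since $\partial_aF_t=\operatorname{Tr}(G(\eta_t')-G(\eta_t))E_a$ and $E_a$ is block off-diagonal,
$$\sum_{a,a'}c_{aa'}\partial_aF_t\,\partial_{a'}F_t\prec\tau^2/\kappa_t.\tag{28}$$

Let $q(B,B')=\widetilde{\mathbb E}\operatorname{Tr}\widetilde XB\widetilde XB'$. By (3) and Schur's test, $|q(B,B')|\lesssim\|B\|_F\|B'\|_F/n$. Direct differentiation gives
$$L(2nU)=-\widetilde{\mathbb E}\operatorname{Tr}(G\widetilde W)^2-\operatorname{Tr}WG=-2n\langle D\rangle-2\operatorname{Re}q(G_{21},G_{21}).$$
By (27), $q(A',A')-q(A,A)\prec\tau/\kappa_t$.

On the other hand, (4) and (17) give
$$\langle\mathscr S[\Gamma]\Gamma\rangle=\sum_{j,k}\Gamma_{jk}\langle\mathscr S^{jk}\Gamma\rangle\prec\frac\psi{n\eta}=\psi^2\ell^{-1/2}.$$
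So (11), (18) and (24) show that along both characteristics,
$$n(\mathcal T\phi+\langle D\rangle)\prec n\psi^2(\rho+\ell^{-1/2})\lesssim\tau/\kappa_t .$$
The terms containing $\langle D\rangle$ cancel in $\partial_tF_t-LF_t$, and we obtain
$$\partial_tF_t-LF_t\prec\tau/\kappa_t.\tag{29}$$

Take $\delta\le\gamma/2$ in Section 5. By (6), $\|G(\eta_t')-G(\eta_t)\|_{\max}\prec\rho_0$. By (19), (20) and (23), this remains true at all $X'$ close to $X$. Thus $[F_t]_k\prec\rho_0$ for $k=1,2,3$. Since $\rho_0\le\tau$ and $n^{1/2}\rho_0\lesssim\tau/t_1$, for each integer $p\ge2$ we have
$$n^{1/2}[F_t^{2p}]_3\prec\frac\tau{t_1}(|F_t|+\tau)^{2p-1}.\tag{30}$$

**Step 3: moments.** The function $F_t$ and its derivatives in $X$ are bounded by powers of $n$, so Lemma 8 applies to $F_t^{2p}$. The chain rule gives
$$\partial_tF_t^{2p}=L(F_t^{2p})+2pF_t^{2p-1}(\partial_tF_t-LF_t)-2p(2p-1)F_t^{2p-2}\sum_{a,a'} c_{aa'}\partial_aF_t\,\partial_{a'}F_t .$$
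Take expectations and use Lemma 8 with (28)–(30):
$$\Big|\frac d{dt}\mathbb EF_t^{2p}\Big|\lesssim n^{2\delta}\tau\Big(\frac1{\kappa_t}+\frac1{t_1}\Big)\mathbb E(|F_t|+\tau)^{2p-1}.$$
Let $m=\tau+\sup_{t\le t_1}\|F_t\|_{L^{2p}}$. We have $\int_0^{t_1}(\kappa_t^{-1}+t_1^{-1})\,dt\lesssim\log n$. Integrating backwards from (26) gives $m^{2p}\lesssim n^{3\delta}\tau m^{2p-1}$, so $m\lesssim n^{3\delta}\tau$. Since $p$ and $\delta$ are arbitrary, $F_0\prec\tau$. ∎

## 8. Proof of Theorem 1 and of the lower bound in Theorem 2

By (F4), we may assume $\operatorname{spr}(X)\le2$. We may also assume $|\zeta_0|\le K+2$, since otherwise the error vanishes. Let $B$ be the open disc with centre $\zeta_0$ and radius $r_0=Kn^{-\alpha}$. Put
$$w(\zeta)=nU_M(\zeta,0+)-\log|\det(X-\zeta)| .$$
By (8),
$$\operatorname{Err}(f_{\zeta_0,\alpha})=-\frac1{2\pi n}\int_Bw\,\Delta f_{\zeta_0,\alpha}\,d^2\zeta,\qquad\Delta w\le2\pi n\sigma\le Cn.\tag{31}$$

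Let $s_j$ be the singular values of $X-\zeta$, and put $y_j=(ns_j)^{-2}$. Since $\rho\lesssim1$,
$$w=\frac12\sum_j\log(1+y_j)-n\phi(\zeta,1/n)+O(1).$$
We have $\log(1+y)\le\frac y{1+y}(1+\log(1+y))$ and $\sum_j\frac{y_j}{1+y_j}=v(\zeta,1/n)$. Set $\delta=\varepsilon/12$. By (19), w.v.h.p. and simultaneously for all $|\zeta|\le20K$,
$$-n^\delta\le w(\zeta)\le n^\delta\big(1+\log_+(1/\lambda(\zeta))\big).\tag{32}$$
We work on this event.

**Proof of Theorem 1(a).** Let $\mathcal A=\{\zeta\in B:\lambda(\zeta)\le e^{-n^\delta}\}$. On $B\setminus\mathcal A$ we have $|w|\le2n^{2\delta}$. That region contributes at most $n^{-1+2\alpha+2\delta}\|\Delta f\|_1$ to (31).

By (A4), Fubini's theorem and Markov's inequality, the area of $\mathcal A$ satisfies $|\mathcal A|\le n^{-\nu}$ w.v.h.p., for every $\nu$. Also $\|w\|_{L^q(B)}\lesssim n$ for every finite $q$. With $q=1+1/\beta$, Hölder's inequality bounds the contribution of $\mathcal A$ by
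$$n^{-1}\|\Delta f_{\zeta_0,\alpha}\|_{1+\beta}\,\|w\|_{L^{2q}(B)}\,|\mathcal A|^{1/(2q)}\lesssim n^{2+K-\nu/(2q)}\|\Delta f\|_1 .$$
Take $\nu$ large. ∎

**Proof of Theorem 1(b).** Let $h=w+n^\delta$. It is nonnegative on $\{|\zeta|\le20K\}$, and continuous there with values in $[0,\infty]$. Consider the open set
$$\mathcal A=\{\zeta\in2B:h(\zeta)>n^{2\delta}\},$$
where $2B$ is the concentric disc of radius $2r_0$. By (32), $\mathcal A\subset\{\zeta\in2B:\lambda(\zeta)\le n^{-2}\}$. By Theorem 3, the expected area of the latter set is $O(n^{-2\alpha-1/2+\delta})$. So, outside an event of probability $O(n^{-\alpha-\varepsilon/4})$,
$$|\mathcal A|\le n^{-1/2-\alpha+\varepsilon/3}<\pi r_0^2.\tag{33}$$

We control $h$ on $\mathcal A$ by superharmonicity. Around each point of $\mathcal A\cap B$, take the largest open disc with that centre contained in $\mathcal A$. By (33), its radius is less than $r_0$. Its boundary therefore contains a point where $h\le n^{2\delta}$.

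Vitali's covering lemma gives disjoint such discs $B_j$, of radii $r_j$, whose fivefold dilates cover $\mathcal A\cap B$. Choose $z_j\in\partial B_j$ with $h(z_j)\le n^{2\delta}$. By (31), $h-Cn|\cdot-z_j|^2$ is superharmonic. As $h\ge0$, the mean value inequality gives
$$\int_{5B_j}h\le\int_{|\zeta-z_j|\le6r_j}h\lesssim r_j^2\big(n^{2\delta}+nr_j^2\big).$$
Since $\sum_j\pi r_j^2\le|\mathcal A|$, we conclude from (33) that
$$\int_B|w|\lesssim n^{2\delta}r_0^2+n|\mathcal A|^2\lesssim n^{-2\alpha+2\varepsilon/3}.$$
Now use (31) and $\|\Delta f_{\zeta_0,\alpha}\|_\infty=n^{4\alpha}\|\Delta f\|_\infty$.

For the global law, approximate a bounded continuous function uniformly on $\{|\zeta|\le2\}$ by compactly supported $C^2$ functions, and apply the estimate with $\alpha=0$. ∎

**Lower bound in Theorem 2.** We may assume $\varepsilon<\frac12$. Take $\zeta_0=1$, $\alpha=\frac12-\varepsilon$, and a fixed smooth $f\ge0$ supported in the unit disc with $f(0)>0$. By (F3), $\int f_{1,\alpha}\sigma\gtrsim1$.

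Theorem 1 gives $|\operatorname{Err}(f_{1,\alpha})|\lesssim n^{-\varepsilon}$ with probability at least $1-Cn^{-1/2+\varepsilon}$, and w.v.h.p. under (A4). On that event, $X$ has an eigenvalue within $n^{-1/2+\varepsilon}$ of $1$. ∎
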